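\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\dualP}{(\P^2)^\vee}
\newcommand{\Hilb}{\mathbf{Hilb}\,A}
\newcommand{\PicA}{\mathbf{Pic}\,A}
\newcommand{\Fano}{\mathbf{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HOM}{\mathcal{H}om}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Construction}[Lemma]{Construction}

\title{Line Bundles and Quadrics on a del Pezzo Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

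\begin{abstract}
In \cite{Lerner}, Lerner studied the Picard and Hilbert schemes of a quaternion order on $\P^2$ ramified on two conics. He showed that, for suitable Chern classes, the first is a curve of genus two, and the second is a ruled surface over it which covers the plane $8:1$. We give a short, self-contained proof. The commutative subalgebras of the order include a one-parameter family of quadric surfaces, and we show that the Hilbert scheme is the scheme of lines on these quadrics. The Picard scheme is then the curve of their rulings, and the degree of the cover is given by B\'ezout's theorem.
\end{abstract}

We work over an algebraically closed field $k$ of characteristic zero. Schemes are of finite type over $k$, points are closed, and modules are coherent left modules. We write $h^i$ and $\hom$ for the dimensions of $H^i$ and $\Hom$, and $\P(W)$ for the space of lines in $W$.

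\section{Introduction}

Moduli spaces of modules over an order on a surface exist in great generality \cite{HS}, but few have been determined. This paper concerns one of the known examples. We first recall the objects involved.

\begin{Def}
An {\bf order} on a normal integral surface $Z$ is a torsion free coherent $\OO_Z$-algebra $A$ whose generic fibre $k(A)$ is central simple over $k(Z)$. When $k(A)$ is a division ring, an {\bf $A$-line bundle} is a locally projective $A$-module whose generic fibre has dimension one over $k(A)$.
\end{Def}

Let $E,E'\subset Z=\P^2$ be smooth conics meeting in four distinct points, and let $Y\simeq\P^1\times\P^1$ be the double cover of $Z$ branched on $E$. Construction \ref{order} below recalls Lerner's order $A\supset\OO_Y$, which is ramified on $E\cup E'$. Every $A$-module is a sheaf on $Y$, and its Chern classes are taken there. The two spaces of interest are:
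\begin{itemize}
\item[(i)] $\PicA$, the coarse moduli scheme of $A$-line bundles with $c_1=\OO_Y(-2,-2)$ and $c_2=2$;
\item[(ii)] $\Hilb$, the scheme of quotients of $A$ with $c_1=\OO_Y(1,1)$ and $c_2=2$.
\end{itemize}
Our aim is a simple proof of the main theorem of \cite{Lerner}.

\begin{Thm}[Lerner]\label{main}
$\PicA$ is a smooth projective curve of genus $2$. $\Hilb$ is a smooth surface, and sending a quotient to its kernel makes it a $\P^1$-bundle over $\PicA$. Sending a quotient to its support gives a finite flat morphism $\Psi\colon\Hilb\to\dualP$ of degree $8$. Its branch locus is the union of the dual conics $E^\vee$, $E'^\vee$ and their four bitangents.
\end{Thm}

Chan and Kulkarni \cite{CK} had earlier found a genus two moduli space for an order ramified on a smooth quartic, and Shen \cite{Shen} has since related that curve to the derived category of the order. Both \cite{CK} and \cite{Lerner} study $A$-modules as sheaves on one fixed double cover $Y$. Lerner bounds $c_2$ by a Bogomolov-type inequality, classifies the underlying $\OO_Y$-modules, and proves smoothness by obstruction theory. He then follows the sheets of $\Psi$ through eight cases, and obtains the genus from the self-intersection of the canonical divisor of $\Hilb$.

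None of these steps is needed if $Y$ is allowed to move. The order has generators $u,v$ with $u^2=q$, $v^2=q'$ and $uv=-vu$, where $q,q'$ are equations for $E,E'$. Each $w=su+tv$ generates a commutative subalgebra, the structure sheaf of the quadric surface
\[Y_w:\quad z^2=s^2q+t^2q'.\]
A line on $Y_w$ induces a quotient of $A$. The main point is that every point of $\Hilb$, and every family, arises in this way from a unique line. This follows from Riemann--Roch and one commutator. The rest is the geometry of quadrics, and it also gives an equation for $\PicA$, namely $y^2=\det(s^2q+t^2q')$.

Several ideas come from earlier work. Producing maps between $A$-line bundles by Riemann--Roch and Serre duality, and inducing modules from $Y$, are techniques of \cite{CK}. It was Lerner who saw that each line bundle in $\PicA$ has a pencil of embeddings in $A$, and that this links the two spaces. The relation between quaternion orders and Clifford algebras is developed in \cite{CI}. The description of the lines in a quadric surface fibration (Proposition \ref{rulings}) is well known; see \cite[Proposition 3.3]{HVV} and \cite[Section 3]{HT}. For double covers of smooth quartics, a determinantal equation of the above kind appears in Bruin's description of the Prym variety \cite{Bruin}; see \cite{FJSVV} for its role in the geometry of conic bundles. Our contribution is the identification of $\Hilb$ with the scheme of lines, and the proof which results. No result of these papers is assumed, and both moduli spaces are constructed along the way.

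\subsection{Outline of the paper}
Section \ref{prelim} describes $A$, the quadrics $Y_w$ and their scheme of lines $\Fano$. Section \ref{bundles} contains two short results on $A$-line bundles. In Section \ref{hilbert} we prove that $\Hilb=\Fano$, show that it is ruled over a genus two curve $\Gamma$, and find the branch locus of $\Psi$. In Section \ref{link} we show that $\Gamma=\PicA$.

\section{Preliminaries}\label{prelim}

\subsection{The order}

\begin{Construction}[{\cite[Section 2.2]{Lerner}}]\label{order}
Let $\pi\colon Y\to Z$ be the double cover branched on $E$, with involution $\sigma$. Let $L_\sigma$ be the line bundle $\pi^*\OO_Z(-1)=\OO_Y(-1,-1)$, with its right $\OO_Y$-action twisted by $\sigma$. Then $A=\OO_Y\oplus L_\sigma$, with multiplication given by a map $L_\sigma^{\otimes2}\simeq\OO_Y(-\pi^*E')\subset\OO_Y$.
\end{Construction}

We regard $A$ as a sheaf on $Z$. Write $\pi_*\OO_Y=\OO_Z\oplus\OO_Z(-1)u$, where $u^2=q$ is an equation for $E$. Let $v$ be the section $1$ of $L_\sigma(1)$. Then $vu=-uv$, and $v^2=q'$ is an equation for $E'$. Thus
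\begin{gather*}
A=\OO_Z\oplus\OO_Z(-1)u\oplus\OO_Z(-1)v\oplus\OO_Z(-2)uv,\\
u^2=q,\qquad v^2=q',\qquad uv=-vu.
\end{gather*}
In particular $A$ is Azumaya away from $E\cup E'$. Since $q'|_E$ has simple zeros it is not a square. So the quaternion algebra $k(A)$ has a non-trivial residue along $E$, and is a division ring.

We have $H^0(A(1))=V\oplus W$, where $V$ is the space of linear forms and $W=\gen{u,v}$. The elements of $V$ are central. Hence for $w_i=s_iu+t_iv$ and $a_i\in V$,
\begin{equation}\label{comm}
[\,w_1-a_1,\;w_2-a_2\,]=2(s_1t_2-s_2t_1)\,uv.
\end{equation}

\subsection{The quadrics and their lines}\label{quadrics}

As $E$ and $E'$ meet in four distinct points, we can choose coordinates with $q=\sum x_i^2$ and $q'=\sum\gamma_ix_i^2$, where $\gamma_0,\gamma_1,\gamma_2$ are distinct and non-zero. For $0\neq w=su+tv\in W$ put
\[q_w:=w^2=s^2q+t^2q'=\sum d_ix_i^2,\qquad d_i=s^2+\gamma_it^2,\]
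and let $Y_w\subset\P^3$ be the quadric $z^2=q_w$. It is a double cover of $Z$. Setting $z=w$ identifies the direct image of $\OO_{Y_w}$ with the subalgebra
\[B_w=\OO_Z\oplus\OO_Z(-1)w\subset A.\]
Note that $Y_u=Y$. If $w,w'$ is a basis of $W$, then $1,w,w',w'w$ is a basis of $A$. So $A=B_w\oplus w'B_w(-1)$ is locally free as a right $B_w$-module.

The sextic $d_0d_1d_2$ has six distinct roots in $\P(W)$. Away from them $Y_w$ is smooth and has two rulings. At each of them $Y_w$ is a cone and has one ruling. The vertex of such a cone lies over a coordinate point of $Z$, which is not on $E\cup E'$.

The centre of the projection $\P^3\dashrightarrow Z$ is not on $Y_w$. So a line $\lambda\subset Y_w$ maps isomorphically to a line $l\subset Z$, and has equations $\ell=z-a=0$, where $\ell,a\in V$ and
\begin{equation}\label{line}
a^2=q_w\quad\text{on }l=\{\ell=0\}.
\end{equation}
Let $\Fano$ be the relative scheme of lines of the family $\{Y_w\}$ over $\P(W)$. Locally on a scheme $T$, a $T$-point of $\Fano$ is a triple $(w,\ell,a)$ with coefficients in $\OO_T$ which satisfies \eqref{line}, with $w$ and $\ell$ nowhere zero. We may rescale $\ell$, rescale the pair $(w,a)$, and add a multiple of $\ell$ to $a$. There are projections
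\[f\colon\Fano\to\P(W),\quad\lambda\mapsto\gen w,\qquad\qquad\Psi\colon\Fano\to\dualP,\quad\lambda\mapsto l.\]

\begin{Construction}\label{induced}
For a line $\lambda\subset Y_w$ with ideal sheaf $J_\lambda$, let $I_\lambda\subset A$ be the left ideal generated by $\ell$ and $w-a$, and let $Q_\lambda=A/I_\lambda$. Then
\[I_\lambda=A\otimes_{B_w}J_\lambda,\qquad Q_\lambda=A\otimes_{B_w}\OO_\lambda=\OO_l\oplus w'\OO_l(-1).\]
The same formulas hold locally on $T$ for a $T$-point $\lambda$ of $\Fano$, so $Q_\lambda$ is then flat over $T$. The kernel of $(V\oplus W)\otimes\OO_T\to\pr_*Q_\lambda(1)$ is $\gen{\ell,w-a}$, where $\pr\colon Z\times T\to T$ is the projection. This kernel determines $\lambda$, so the quotient $Q_\lambda$ does too.
\end{Construction}

\subsection{Duality}

Let $\theta\colon A\to\OO_Z(-2)$ be the coefficient of $uv$. In the basis $1,u,v,uv$, the pairing $(x,x')\mapsto\theta(xx')$ is antidiagonal with entries $\pm1$. It therefore identifies $A$ with $\HOM_Z(A,\OO_Z(-2))$ as a left module. For any $A$-module $M$, adjunction and Serre duality on $\P^2$ now give
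\begin{equation}\label{dual}
\HOM_A(M,A)=\HOM_Z(M,\OO_Z(-2)),\qquad\Hom_A(M,A)=H^2(M(-1))^*.
\end{equation}
The first of these also holds in families.

\section{Line Bundles on $A$}\label{bundles}

It is convenient to replace Chern classes by Hilbert polynomials on $Z$. We have $\chi(A(n))=2n^2+2n+1$. A line bundle in $\PicA$ has the rank and Chern classes of $\OO_Y(-1,-1)^{\oplus2}$, so its Hilbert polynomial is $2n^2$. A proper quotient of $A$ is torsion, because $k(A)$ is a division ring. So a quotient in $\Hilb$ has the rank and Chern classes of a $(1,1)$-curve on $Y$, and its Hilbert polynomial is $2n+1$. We shall classify all modules with these polynomials, and check their Chern classes afterwards.

\begin{Lemma}\label{RR}
Let $M$ be a torsion free $A$-module with Hilbert polynomial $2n^2$. Then $h^0(M(1))\geq2$, $h^0(M(-1))=0$ and $\hom_A(M,A)\geq2$. Every non-zero map $M\to A$ is injective.
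\end{Lemma}

\begin{proof}
The generic fibres of $M$ and $A$ are one-dimensional over the division ring $k(A)$. So any non-zero map between twists of $M$ and $A$ is injective. Comparing Hilbert polynomials, we see that there is no such map $M(2)\to A$ or $A(1)\to M$. The first statement gives $h^2(M(1))=0$ by \eqref{dual}, and the second gives $h^0(M(-1))=0$. Since $\chi(M(\pm1))=2$, we get $h^0(M(1))\geq2$ and $\hom_A(M,A)=h^2(M(-1))\geq2$.
\end{proof}

\begin{Prop}\label{lb}
Each $I_\lambda$ is an $A$-line bundle. If $\lambda_1,\lambda_2$ belong to the same ruling of $Y_w$, then $I_{\lambda_1}\simeq I_{\lambda_2}$.
\end{Prop}

\begin{proof}
Since $Q_\lambda$ is a vector bundle on a line, $I_\lambda$ is locally free over $\OO_Z$. It is therefore locally projective over $A$ wherever $A$ is Azumaya. Above a point of $E\cup E'$ the surface $Y_w$ is smooth. Near such a point $J_\lambda$ is free over $B_w$, so $I_\lambda$ is free over $A$.

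Lines in one ruling are linearly equivalent on the normal surface $Y_w$, whether it is smooth or a cone. So $J_{\lambda_1}\simeq J_{\lambda_2}$, and the induced modules are isomorphic.
\end{proof}

\section{The Hilbert Scheme of $A$}\label{hilbert}

\subsection{Quotients come from lines}

We treat single quotients first and families second. We say that a left ideal $I$ contains a section of $A(d)$ if that section lies in $H^0(I(d))$. A homogeneous polynomial contained in $I$ is central, so it annihilates $A/I$.

\begin{Prop}\label{points}
Every quotient $Q=A/I$ with Hilbert polynomial $2n+1$ equals $Q_\lambda$ for some point $\lambda$ of $\Fano$.
\end{Prop}

\begin{proof}
By Lemma \ref{RR}, $I$ contains a two-dimensional subspace $U\subset V\oplus W$. The support of $Q$ has dimension one, so $U\not\subset V$.

Suppose that $U$ maps onto $W$, say $U=\gen{u-a,v-b}$. Then $I$ contains $(u+a)(u-a)=q-a^2$, and likewise $q'-b^2$. By \eqref{comm} it contains $uv$, and hence $qq'=-(uv)^2$. So the support of $Q$ contains $E$ or $E'$, and on this conic both $q$ and $q'$ are squares. This is impossible, since $q'|_E$ and $q|_{E'}$ have simple zeros.

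Therefore $U=\gen{\ell,w-a}$ with $\ell\in V$ and $w\in W$ non-zero. Now $Q$ is annihilated by $\ell$ and by $(w+a)(w-a)=q_w-a^2$. As its support has dimension one, \eqref{line} holds. We obtain a line $\lambda\subset Y_w$ and a surjection $Q_\lambda\to Q$. Both sides have Hilbert polynomial $2n+1$, so this is an isomorphism.
\end{proof}

\begin{Thm}\label{families}
For any scheme $T$, the map $\lambda\mapsto Q_\lambda$ is a bijection from $\Fano(T)$ to the set of $T$-flat quotients of $A_T$ with Hilbert polynomial $2n+1$.
\end{Thm}

\begin{proof}
Injectivity was noted in Construction \ref{induced}. So it is enough to prove surjectivity locally on $T$. Let $Q=A_T/I$ be a flat family. Its fibres are described by Proposition \ref{points}. By cohomology and base change, $\pr_*Q(1)$ and $\pr_*Q(2)$ are vector bundles whose formation commutes with base change. Moreover $(V\oplus W)\otimes\OO_T\to\pr_*Q(1)$ is onto, and its kernel $U$ is a rank two subbundle with no fibre contained in $V$. Locally choose a basis $w_1-a_1,\ w-a$ of $U$ with $w$ nowhere zero.

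By \eqref{comm}, $I$ contains $\det(w_1,w)\,uv$. The image of $uv$ in $\pr_*Q(2)$ is nowhere zero, since otherwise $qq'$ would vanish on a line. Hence $\det(w_1,w)=0$ in $\OO_T$, and $w_1$ is a multiple of $w$. After a change of basis, $U=\gen{\ell,w-a}$ with $\ell\in V\otimes\OO_T$ nowhere zero.

Let $l\subset Z\times T$ be the family of lines $\ell=0$. The map of vector bundles $\pr_*\OO_l(2)\to\pr_*Q(2)$ is injective on every fibre, and so is injective. It kills $q_w-a^2$, so \eqref{line} holds over $T$. Thus $(w,\ell,a)$ is a $T$-point $\lambda$ of $\Fano$. The surjection $Q_\lambda\to Q$ of flat families is an isomorphism on fibres, and hence an isomorphism.
\end{proof}

\subsection{The curve of rulings}

Let $\rho\colon\Fano\to\Gamma=\operatorname{Spec}f_*\OO_\Fano$ be the Stein factorisation of $f$. The fibres of $\rho$ are the connected components of the fibres of $f$, that is, the rulings of the quadrics $Y_w$.

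\begin{Prop}\label{rulings}
$\Gamma$ is the smooth genus two curve $y^2=d_0d_1d_2$, and $\rho$ is a $\P^1$-bundle.
\end{Prop}

\begin{proof}
At most one $d_i$ vanishes at any point of $\P(W)$. By symmetry we may work over an open set $S\subset\P(W)$ on which $w$ has been chosen and $d_1d_2\neq0$. Write points of $\P^3$ as $(p,x_0)$ with $p=(z,x_1,x_2)$. Then $Y_w$ has equation $\beta(p,p)=d_0x_0^2$, where $\beta$ is the non-degenerate form $\operatorname{diag}(1,-d_1,-d_2)$. Let $C\to S$ be the smooth conic bundle $\beta(p,p)=0$.

A smooth conic contains no line. So a family of lines on the $Y_w$, over any base, is locally spanned by vectors $(p,0)$ and $(r,1)$. Here $p$ is unique up to a unit, $r$ is unique modulo $p$, and the conditions on them are
\[\beta(p,p)=0,\qquad r\in p^\perp,\qquad\beta(r,r)=d_0.\]
Choose $p'$ with $\beta(p,p')=1$ and put $y=\det(p,p',r)$. Since $p'$ is unique modulo the rank two bundle $p^\perp$, the value of $y$ is independent of all choices. The map $r\mapsto y$ is an isomorphism $p^\perp/p\to\OO$. Computing the Gram determinant of $p,p',r$ in two ways gives $-\beta(r,r)=d_1d_2y^2$. Therefore
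\[f^{-1}(S)=C\times_S\{d_1d_2y^2+d_0=0\},\]
and $\rho$ is the second projection.

The zeros of $d_0$ are simple. Hence $\Gamma$ is a smooth double cover of $\P(W)$ branched at the six roots of $d_0d_1d_2$. It is connected because it is ramified, and it has genus two by Riemann--Hurwitz. Finally, $\rho$ is a smooth conic bundle over a curve, so it is a $\P^1$-bundle by Tsen's theorem.
\end{proof}

\begin{Cor}\label{chern}
$\Hilb=\Fano$, and every $I_\lambda$ has $c_1=\OO_Y(-2,-2)$ and $c_2=2$.
\end{Cor}

\begin{proof}
Chern classes on $Y$ are locally constant in flat families, and $\Fano$ is connected. So we may compute them at one point. For a $(1,0)$-line $\lambda\subset Y_u=Y$ we have
\[I_\lambda=A\otimes_Y\OO_Y(-1,0)=\OO_Y(-1,0)\oplus\OO_Y(-1,-2),\]
which has the stated classes. As $A=\OO_Y\oplus\OO_Y(-1,-1)$, the Whitney formula gives $c_1(Q_\lambda)=\OO_Y(1,1)$ and $c_2(Q_\lambda)=2$. Now apply Theorem \ref{families}.
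\end{proof}

\subsection{The branch locus of $\Psi$}

The support of $Q_\lambda$ in $Z$ is $l=\Psi(\lambda)$, so $\Psi$ is the map of Theorem \ref{main}. The lines through a point $e\in E\cap E'$ form a line $e^\vee\subset\dualP$. By biduality, $e^\vee$ is tangent to both $E^\vee$ and $E'^\vee$. These are the four bitangents.

\begin{Prop}\label{branch}
$\Psi$ is finite and flat of degree $8$. It is branched exactly over $E^\vee$, $E'^\vee$ and the four lines $e^\vee$.
\end{Prop}

\begin{proof}
Fix a line $l$, and let $\bar q,\bar q'$ be the restrictions of $q,q'$ to it. The fibre $\Psi^{-1}(l)$ is the subscheme of $\P(W\oplus H^0(\OO_l(1)))=\P^3$ defined by
\[a^2=s^2\bar q+t^2\bar q'.\]
(This has no solution in $\P^3$ with $s=t=0$.) Equating the coefficients of these binary quadratic forms exhibits the fibre as an intersection of three quadrics. We count its points.

\begin{enumerate}
\item[Case 1:] \emph{$l$ misses $E\cap E'$.} Then $\bar q,\bar q'$ define a double cover $l\to\P^1$, so exactly two members of the pencil $\gen{\bar q,\bar q'}$ are squares. Each of them gives four points, from two values of $(s:t)$ and two signs of $a$. The exception is when the member is $\bar q$ or $\bar q'$, and then it gives two points. So there are $8$ points if $l$ is tangent to neither conic, and fewer otherwise.

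\item[Case 2:] \emph{$l$ passes through $e\in E\cap E'$.} Then $a(e)=0$, so $s^2\bar q+t^2\bar q'$ vanishes to order at least two at $e$. This is a non-trivial linear condition on $(s^2:t^2)$, because $l$ cannot be tangent to both conics at $e$. So there are at most $4$ points.
\end{enumerate}

Thus $\Psi$ is a finite morphism of smooth surfaces, and hence flat. By B\'ezout's theorem each fibre has length $2^3=8$. So $\Psi$ is \'etale over $l$ exactly when the fibre has $8$ distinct points, and the two cases give the result.
\end{proof}

\section{From $\Hilb$ to $\PicA$}\label{link}

It remains to identify $\Gamma$ with $\PicA$. As in \cite{HS}, a family over $T$ is a $T$-flat $A_T$-module whose fibres are of the type being classified. Let $\II$ be the universal ideal, which is a family over $\Fano$.

We use the following standard fact. If $P\to T$ is a $\P^1$-bundle, then a morphism from $P$ which is constant on each fibre factors uniquely through $T$. Indeed, locally on $T$ it maps into an affine scheme, and the direct image of $\OO_P$ is $\OO_T$.

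\begin{Thm}\label{coarse}
$\Gamma$ is the coarse moduli scheme $\PicA$, and $\rho$ is the classifying map of $\II$.
\end{Thm}

\begin{proof}
Let $M$ be a torsion free $A$-module with Hilbert polynomial $2n^2$. By Lemma \ref{RR} and Proposition \ref{points}, $M\simeq I_\lambda$ for some $\lambda$. So, by Proposition \ref{lb} and Corollary \ref{chern}, these modules are precisely the line bundles classified by $\PicA$. The sequence $0\to M\to A\to Q_\lambda\to0$ gives
\[h^2(M(-1))\leq h^1(Q_\lambda(-1))+h^2(A(-1))=2.\]
Since $\chi(M(-1))=2$ and $h^0(M(-1))=0$, we conclude that $h^2(M(-1))=2$ and $h^1(M(-1))=0$. By \eqref{dual} and Serre duality, the vector bundle $\HOM_A(M,A)$ has $h^0=2$ and no higher cohomology.

Now let $\MM$ be a family over $T$. It is locally free on $Z\times T$, and by \eqref{dual} so is $\HOM_A(\MM,A_T)$. Hence $\pr_*\HOM_A(\MM,A_T)$ is a rank two bundle whose formation commutes with base change. Let $P\to T$ be its projectivisation. The tautological map $\MM_P\otimes\OO_P(-1)\to A_P$ is injective on every fibre, so its cokernel is flat over $P$. This defines a morphism $g\colon P\to\Fano$.

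For $\tau\in T$, the image under $g$ of the fibre $P_\tau\simeq\P^1$ is the set
\[\{\lambda\in\Fano: I_\lambda\simeq\MM_\tau\}.\]
This set is irreducible of dimension at most one. By Proposition \ref{lb} it is a union of fibres of $\rho$. So it is a single fibre. It follows that the points of $\Gamma$ correspond bijectively to the isomorphism classes of our line bundles. It also follows that $\rho g$ descends to a morphism $\kappa_\MM\colon T\to\Gamma$, which is compatible with base change. For $\MM=\II$, the inclusion $\II\subset A_\Fano$ is a section of $P$ on which $g$ is the identity, so $\kappa_\II=\rho$.

Finally, let $\eta$ be any natural transformation from families to morphisms into a scheme $N$. The morphism $\eta(\II)\colon\Fano\to N$ is constant on the fibres of $\rho$, so it equals $\bar\eta\rho$ for a unique $\bar\eta\colon\Gamma\to N$. For a family $\MM$, a local section $\xi$ of $P\to T$ gives $\MM\simeq(g\xi)^*\II$ locally on $T$. Hence $\eta(\MM)=\bar\eta\rho g\xi=\bar\eta\kappa_\MM$. This is the universal property of a coarse moduli scheme.
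\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{chern} and Theorem \ref{coarse}, the map $\Hilb\to\PicA$ sending a quotient to its kernel is $\rho\colon\Fano\to\Gamma$. The assertions are now Propositions \ref{rulings} and \ref{branch}.
\end{proof}

\begin{Remark}
At the end of \cite{Lerner} it is observed that the ramification curve of $\Psi$ over $E'^\vee$ is a union of two copies of $\P^1$, and the corresponding $A$-line bundles are left undetermined. By Case 1 above, this curve is the locus $s=0$, which consists of the two rulings of $Y_v$. The line bundles are therefore $A\otimes_{B_v}\OO(-1,0)$ and $A\otimes_{B_v}\OO(0,-1)$. They are induced from the double cover of $Z$ branched on $E'$.
\end{Remark}

\end{document}
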